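\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\xb}{\bar x}
\newcommand{\fm}{f_{med}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Medium dependence of multiplicity distributions in MLLA:\\
scaling limit, dense medium and tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the high-energy multiplicity distributions of quark and gluon jets when the soft parts of the QCD kernels are multiplied by $1+\fm$. The coupling does not run. Energy conservation, the regular parts of the kernels and quark--gluon mixing are kept exactly. Starting at threshold, with no ansatz, we prove KNO scaling for every $\fm\ge0$. At fixed $\alpha_s$ and large $\fm$ the relative dispersion falls as $1/\fm$, with coefficients given in closed form, and the fluctuations approach a universal law, negatively skewed for gluons. For every $\fm$, vacuum included, we prove Polyakov's law for the tail and show that quark and gluon jets have the same slope. The ratio of their moments of rank $k$ falls as a power of $k$. The exponent is independent of $\alpha_s$ and $n_f$. It equals $(149-\sqrt{5569})/63\simeq1.18$ in vacuum and tends to $10/9$ in a dense medium.
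\end{abstract}

\section{Introduction}

A parton that crosses the matter formed in a nuclear collision radiates more gluons than it would in vacuum. This is the usual account of jet quenching, and it should also be visible in the number of particles in a jet and in its fluctuations. Borghini and Wiedemann \cite{BW} model the effect by multiplying the infrared-singular parts of the splitting kernels by a constant $1+\fm$.

The multiplicity distribution then follows from the nonlinear evolution equations of the Modified Leading Logarithmic Approximation (MLLA) \cite{basics}. In vacuum or in medium, four analytical treatments are relevant here:
\begin{itemize}
\item The Double Logarithmic Approximation (DLA) neglects recoil. It gives Koba--Nielsen--Olesen (KNO) scaling \cite{Polyakov,KNO} with an exponential tail \cite{BCM,basics}.

\item Expansions in $\sqrt{\alpha_s}$, with running coupling, were applied to the first two moments in medium by P\'erez-Ramos \cite{PR}. At the first subleading order the results approach the DLA values as $\fm$ grows. The next order reverses this trend for the ratio of mean multiplicities, and the convergence of the series deteriorates.

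\item The modified DLA (MDLA) of Dokshitzer \cite{Dok} includes recoil approximately and yields the faster-than-exponential tail predicted by Polyakov \cite{Polyakov}. Dokshitzer and Webber \cite{DW1,DW2} extend it to quark jets by raising the gluon generating function to a power. Duan et al.\ \cite{Duan} use a recursion for the quark moments instead, and observe that it violates this power relation.

\item At fixed coupling, the ansatz $\langle n_G\rangle=e^{\gamma y}$, $\langle n_Q\rangle=e^{\gamma y}/r$ turns the full equations into an algebraic recursion for the moments \cite{DH}. It was used in medium in \cite{DS}.
\end{itemize}

The closest earlier work is that of Armesto, Pajares and Quiroga-Arias \cite{APQ}, who took the last approach to second order. They found a dispersion that grows with $\fm$ at fixed $\alpha_s$ and falls at fixed $\gamma$. They also found $\gamma\to1$ and $r\to1$ for $\fm\to\infty$ at fixed $\alpha_s$, and left open whether this is an artifact of the ansatz.

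Here we treat the whole distribution, at fixed coupling and to all orders in $\alpha_s(1+\fm)$. We derive the ansatz and KNO scaling from the threshold condition (Sects.~\ref{s1} and \ref{s2}). We then obtain the limiting distribution in a dense medium (Sect.~\ref{s3}) and the asymptotics of high moments and tails for all $\fm$ (Sect.~\ref{s4}). The first step is in the spirit of known limit theorems for fragmentation processes \cite{Bertoin}. The other two are, to our knowledge, new, the last one also in vacuum.

\section{Calculation and results}

We take $N_c=3$ and $n_f\ge1$, and write
\[
N=1+\fm\ge1,\quad \gamma_0^2=\frac{2N_c\alpha_s}{\pi},\quad \lambda=N\gamma_0^2,\quad
\rho=\frac{C_F}{N_c}=\frac49,\quad \xb=1-x .
\]
The kernels for $A\to B(x)\,C(\xb)$ are those of \cite{APQ}, with the first one symmetrized:
\begin{equation}
K_G^{GG}=\frac12\Big[\frac{N}{x\xb}-2+x\xb\Big],\quad
K_G^{QQ}=\frac{n_f(x^2+\xb^2)}{4N_c},\quad
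K_Q^{GQ}=\rho\Big[\frac Nx-1+\frac x2\Big].
\end{equation}
We abbreviate $\int_A=\gamma_0^2\sum_{(B,C)}\int_0^1dx\,K_A^{BC}(x)$. The symbol $\int_A^y$ denotes the same operation restricted to $x,\xb\ge e^{-y}$. This is the usual infrared cut-off \cite{Lupia} for a jet of momentum $P$ and opening angle $\Theta$, with $y=\ln(P\Theta/Q_0)$. The generating functions $G_A=\sum_nP_{A,n}(y)(1+z)^n$ obey
\begin{equation}\label{master}
G_A'(y)=\int_A^y\big[G_B(y+\ln x)\,G_C(y+\ln\xb)-G_A(y)\big],\qquad G_A(0)=1+z .
\end{equation}
This describes a branching process with total rate $O(y)$, in which energy conservation implies $n\le e^y$.

The linear part of \eqref{master} is
\[
(\cL u)_A(y)=\int_A^y\big[u_B(y+\ln x)+u_C(y+\ln\xb)-u_A(y)\big].
\]
It is a positive Volterra operator plus a locally bounded multiplication. It therefore obeys a \emph{comparison principle}: if $u\ge0$ on $[0,y_0]$ and $u'\ge\cL u$ for $y\ge y_0$, then $u\ge0$ everywhere. Inequalities between vectors are meant componentwise.

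For $\mathrm{Re}\,s>0$ define the $2\times2$ matrix $M(s)$ by $(M(s)u)_A=\int_A[x^su_B+\xb^su_C-u_A]$. Estimating the region removed by the cut-off gives, for a constant vector $u$ and real $s>0$,
\begin{equation}\label{Lexp}
\cL(e^{sy}u)=e^{sy}\big[M(s)u+O(e^{-\min(s,1)y})\big].
\end{equation}
In terms of $H_s=\psi(1+s)+\gamma_E$,
\begin{equation}\label{M}
M(s)=\lambda M^0(s)+\gamma_0^2M^1(s),\qquad
M^0(s)=\begin{pmatrix}-H_{s-1}&0\\ \rho/s&-\rho H_s\end{pmatrix}.
\end{equation}
The matrix $M^1$ comes from the regular parts of the kernels. It is independent of $\fm$ and $\alpha_s$, and is analytic and bounded for $\mathrm{Re}\,s\ge0$. By energy conservation, $M^0(1)$ and $M^1(1)$ both annihilate the vector $(1,1)$.

Below, $C_0$ is a large constant that may change from line to line. The symbol $\sum'$ denotes the sum over $i,j,l\ge0$ with $i+j+l=k$ and $i,j<k$. We shall twice use the following bound for nonnegative sequences with $t_0=1$:
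\begin{equation}\label{maj}
t_k\le C_0{\sum}'t_it_jC_0^{\,l}\ \ (k\ge2)\quad\Longrightarrow\quad \sup_kt_k^{1/k}<\infty .
\end{equation}
To prove it, enlarge $C_0$ so that the hypothesis also holds for $k=1$. Then $t_k$ is at most the coefficient of $x^k$ in the solution of $Y=C_0[(1+Y)^2/(1-C_0x)-1-2Y]$ with $Y(0)=0$. This solution is analytic at $x=0$ by the implicit function theorem.

\subsection{First order equations: ${\cal O}(z)$}\label{s1}

For real $s>0$, the off-diagonal entries of $M(s)$ are positive and all entries have negative derivative. The largest eigenvalue $\Lambda(s)$ is therefore simple, with $\Lambda'<0$. Since $\Lambda(0^+)=\infty$ and $\Lambda(1)=0$, there are a unique $\gamma\in(0,1)$ and a unique $r>0$ with
\begin{equation}\label{eig}
M(\gamma)v=\gamma v,\qquad v=(v_G,v_Q)=(1,1/r).
\end{equation}
These are the first order equations of \cite{DS,APQ}.

We have $r>1$. Indeed, let $S=x^\gamma+\xb^\gamma-1>0$. If $r\le1$, the two rows of \eqref{eig} give $\int K_G^{GG}S\,dx\le\gamma/\gamma_0^2\le\int K_Q^{GQ}S\,dx$. This is impossible, because $K_G^{GG}$ exceeds the symmetrized $K_Q^{GQ}$ by $5N/(18x\xb)-2/3+x\xb/2>0$.

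It follows that both components of $M^0(\gamma)v$ are positive, so that $\partial\Lambda/\partial N>0$ at $s=\gamma$. Hence $\gamma$ increases strictly with $\fm$ at fixed $\alpha_s$.

We now show that \eqref{eig} governs the solution of \eqref{master}. The means $u_A=\langle n_A\rangle$ satisfy $u'=\cL u$, so $u\le e^y$ and $|u'|\le C_0(1+y)e^y$. Extend $u$ by zero to $y<0$, and let $E(y)$ be $\cL u$ minus the same expression without the cut-off. For $y\ge1$ we have $|E|\le C_0e^{-y}\sup_{[0,y]}(|u|+|u'|)=O(y)$, and for $y<1$ we have $E=O(1+|\ln y|)$. The Laplace transforms then obey, for $\mathrm{Re}\,s>1$,
\begin{equation}\label{lap}
\tilde u(s)=(s-M(s))^{-1}\big[u(0)+\tilde E(s)\big].
\end{equation}

For $\mathrm{Re}\,s\ge\gamma$, $s\neq\gamma$ and $B\ne A$,
\[
|s-M_{AA}(s)|>\gamma-M_{AA}(\gamma)=M_{AB}(\gamma)\frac{v_B}{v_A}\ge|M_{AB}(s)|\frac{v_B}{v_A}.
\]
So the only singularity of $(s-M(s))^{-1}$ in this half-plane is at $s=\gamma$. It is a simple pole, and the range of its residue $\mathcal P$ is spanned by $v$. For large $|s|$ with $\mathrm{Re}\,s\ge\gamma/2$ we have $(s-M(s))^{-1}=1/s+O(|s|^{-2}\ln|s|)$. Shifting the contour, we find that its inverse transform is $e^{\gamma y}\mathcal P+O(e^{(\gamma-\delta)y})$ for some $\delta\in(0,\gamma/2)$. Equation \eqref{lap} then gives
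\begin{equation}\label{mean}
\langle n_A\rangle=e^{\gamma y}\,[\cN v_A+o(1)]
\end{equation}
with a constant $\cN$.

To see that $\cN>0$, let $\phi(y)=\exp(C_0e^{-\gamma y}-C_0)$. Since $\phi$ decreases, $\cL(\phi e^{\gamma y}v)\ge\phi\,\cL(e^{\gamma y}v)$. By \eqref{Lexp} this exceeds $(\phi e^{\gamma y}v)'$ if $C_0$ is large. Comparison gives $u\ge\phi e^{\gamma y}v$.

The ansatz is thus the true asymptotic behavior, up to a normalization common to quarks and gluons.

\subsection{Higher order equations: ${\cal O}(z^k)$}\label{s2}

Ordinary moments are more convenient than factorial ones, and have the same asymptotics. By \eqref{master}, $u_{A,k}=\langle n_A^k\rangle/k!$ satisfies
\begin{equation}\label{uk}
(u_k'-\cL u_k)_A=\sum_{j=1}^{k-1}\int_A^yu_{B,j}(y+\ln x)\,u_{C,k-j}(y+\ln\xb).
\end{equation}
Define $c_{A,0}=1$, $c_{A,1}=v_A$ and, for $k\ge2$,
\begin{equation}\label{rec}
\big[(k\gamma-M(k\gamma))c_k\big]_A=\sum_{j=1}^{k-1}\int_Ac_{B,j}\,c_{C,k-j}\,x^{j\gamma}\xb^{(k-j)\gamma}.
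\end{equation}
For $s>\gamma$ we have $s>\Lambda(s)$, so $(s-M(s))^{-1}$ has positive entries and all $c_{A,k}$ are positive. In vacuum, \eqref{rec} is the recursion of \cite{DH}. For $k=2$ it gives the second order equations of \cite{APQ}, apart from a factor 2 missing in the mixed terms of their printed gluon equation.

We claim that $u_k=(\cN e^{\gamma y})^k[c_k+o(1)]$. For $k=1$ this is \eqref{mean}. Assume it for ranks below $k\ge2$, and put $\Delta=u_k-(\cN e^{\gamma y})^kc_k$. Dominated convergence in \eqref{uk}, together with \eqref{Lexp} and \eqref{rec}, gives $\Delta'-\cL\Delta=o(e^{k\gamma y})$.

For $s>\gamma$ we have $M(s)v\le\gamma v$, and so $(\partial_y-\cL)(e^{sy}v)\ge\frac12(s-\gamma)e^{sy}v$ at large $y$. For any $\delta>0$, comparison therefore gives
\[
|\Delta|\le\big(\delta e^{k\gamma y}+C_\delta e^{3\gamma y/2}\big)v,
\]
where $C_\delta$ is chosen to cover an initial interval of $y$. This proves the claim.

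The $c_{A,k}$ grow at most exponentially, as shown from \eqref{rec} alone in step (i) of Sect.~\ref{s4}. The limiting moments therefore determine a distribution.

\medskip\noindent\textbf{Result 1.} \emph{For every $\alpha_s>0$ and $\fm\ge0$, the ratio $n_A/\langle n_G\rangle$ converges as $y\to\infty$, in law and with all moments, to a variable $W_A$ with $\langle W_A^k\rangle=k!\,c_{A,k}$.}
\medskip

Both $W_G$ and $W_Q$ are measured in units of the gluon mean. The normalized second moments are $F_2=\langle W_G^2\rangle$ and $Q_2=r^2\langle W_Q^2\rangle$.

We shall also need the central moments $\bar c_{A,k}=\langle(W_A-v_A)^k\rangle/k!$. Equation \eqref{rec} says that the series $\Phi_A(t)=\sum_kc_{A,k}t^k$ obey $\gamma t\Phi_A'=\int_A[\Phi_B(tx^\gamma)\Phi_C(t\xb^\gamma)-\Phi_A(t)]$. Extracting a factor $e^{tv_A}$ from $\Phi_A$, we get for $k\ge2$
\begin{equation}\label{cen}
\big[(k\gamma-M(k\gamma))\bar c_k\big]_A=-\gamma v_A\bar c_{A,k-1}
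+{\sum}'\int_A\bar c_{B,i}\,\bar c_{C,j}\,x^{i\gamma}\xb^{j\gamma}\frac{J^l}{l!},
\end{equation}
where $J=x^\gamma v_B+\xb^\gamma v_C-v_A$, $\bar c_{A,0}=1$ and $\bar c_{A,1}=0$. In particular,
\begin{equation}\label{var}
\big[(2\gamma-M(2\gamma))\,\mathrm{Var}\,W\big]_A=\int_AJ^2 .
\end{equation}
The variances are thus positive for all $\gamma$, whereas the MDLA expression turns negative for $\gamma>0.56$ \cite{DW2}.

The dispersion behaves as $D_A^2\sim\cN^2e^{2\gamma y}\,\mathrm{Var}\,W_A$, and $\gamma$ increases with $\fm$. So of any two media at the same $\alpha_s$, the denser has the larger dispersion once $y$ is large enough. In this order of limits, the trend found in \cite{APQ} holds for all $\fm$.

\subsection{Dense medium: $\fm\to\infty$}\label{s3}

We consider the two cases of \cite{APQ}, always taking $y\to\infty$ first.

\paragraph{Fixed $\gamma$.}
We have $M=\lambda(M^0+M^1/N)$, and the largest eigenvalue $-H_{\gamma-1}$ of $M^0(\gamma)$ is simple. Hence $\lambda\to-\gamma/H_{\gamma-1}$, and each $c_k$ tends to the solution of \eqref{rec} with only the singular parts of the kernels. For $k=2$,
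\begin{equation}\label{F2gamma}
F_2\to\frac{\Gamma(\gamma)^2}{\Gamma(2\gamma)\,(H_{2\gamma-1}-2H_{\gamma-1})}.
\end{equation}
This exceeds 1 by \eqref{var}, so the relative dispersion saturates. The limit equals the DLA value $4/3$ for $\gamma\to0$ and tends to 1 for $\gamma\to1$.

\paragraph{Fixed $\alpha_s$.}
Put $\epsilon=1-\gamma$, so that $-H_{\gamma-1}=\zeta(2)\epsilon+\zeta(3)\epsilon^2+\cdots$. The rows of \eqref{eig} read
\begin{align*}
\gamma&=-\lambda H_{\gamma-1}+\gamma_0^2(M^1v)_G,\\
\gamma v_Q&=\rho\lambda\big[-H_{\gamma-1}+H_\gamma(1-v_Q)\big]+\gamma_0^2(M^1v)_Q .
\end{align*}
Since $0<v_Q<1$, they give $\epsilon=O(1/\lambda)$ and then $1-v_Q=O(1/\lambda)$. As $M^1(1)$ annihilates $(1,1)$, it follows that $M^1(\gamma)v=O(1/\lambda)$. Therefore
\begin{equation}\label{eps}
1-\gamma=\frac1{\zeta(2)\lambda}+O(\lambda^{-2}),\qquad
r=1+\frac{5}{4\lambda}+O(\lambda^{-2}).
\end{equation}
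Together with \eqref{mean}, this answers the question of \cite{APQ}. The limit $r\to1$ is a property of the cascade and not of the ansatz. When branching is very fast, the multiplicity is fixed by the energy of the jet, whatever its color charge.

Now let $h=-x\ln x-\xb\ln\xb$ and $\beta=5\zeta(2)/4$. By \eqref{eps}, the ratio $J/\epsilon$ behaves as follows.
\begin{itemize}
\item For $G\to GG$ it tends to $h_G=h$ and is bounded by $C_0\sqrt{x\xb}$.
\item For $Q\to GQ$ it tends to $h_Q=h+\beta x$ and is bounded by $C_0\sqrt x$.
\item For $G\to QQ$ it is bounded, and the kernel carries no factor $N$.
\end{itemize}
The bounds follow from $0\le(x^\gamma-x)/\epsilon\le x^\gamma|\ln x|$.

Divide \eqref{cen} by $\lambda\epsilon^k$. The matrix on the left tends to $-M^0(k)$, which is invertible for $k\ge2$. By induction and dominated convergence, $\bar c_{A,k}/\epsilon^k$ has a limit $d_{A,k}$. With $\rho_G=1$, $\rho_Q=\rho$, $d_{A,0}=1$ and $d_{A,1}=0$, the limits satisfy
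\begin{equation}\label{dense}
H_kd_{A,k}-\frac{d_{G,k}}k=-\frac{\zeta(2)}{\rho_A}\,d_{A,k-1}
+{\sum}'\frac{d_{G,i}\,d_{A,j}}{l!}\int_0^1dx\,x^{i-1}\xb^{j}h_A^l .
\end{equation}
For $A=G$ we have used the symmetry $x\leftrightarrow\xb$ to replace $1/(2x\xb)$ by $1/x$. By \eqref{maj}, applied to $|d_{G,k}|+|d_{Q,k}|$, the $d_{A,k}$ grow at most exponentially. They again determine a distribution.

The ranks $k=2,3$ need the following integrals, obtained by expanding $1/\xb$ and $\ln\xb$ in powers of $x$:
\begin{gather*}
\int_0^1h\,dx=\frac12,\qquad \int_0^1\frac hx\,dx=\zeta(2),\qquad
\int_0^1\frac{h^2}x\,dx=2\zeta(3)-\zeta(2),\\
\int_0^1\frac{h^3}x\,dx=6\zeta(4)-3\zeta(3)-\frac32\zeta(2).
\end{gather*}
Equation \eqref{dense} gives $2d_{G,2}=\int h^2/x$, $3d_{Q,2}=d_{G,2}+\int h_Q^2/x$ and $9d_{G,3}=-3d_{G,2}+\int h^3/x$.

\medskip\noindent\textbf{Result 2.} \emph{At fixed $\alpha_s$ and $\fm\to\infty$, the variable $(W_A/v_A-1)/(1-\gamma)$ converges, in law and with all moments, to a variable $Z_A$. Its moments $k!\,d_{A,k}$ are given by \eqref{dense} and do not depend on $\alpha_s$ or $n_f$. In particular,}
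\begin{align}
\langle Z_G^2\rangle&=2\zeta(3)-\zeta(2)\simeq0.759,\nonumber\\
\langle Z_Q^2\rangle&=\langle Z_G^2\rangle+\tfrac13\beta(\beta+2)\simeq3.539,\label{Z}\\
\langle Z_G^3\rangle&=4\zeta(4)-4\zeta(3)\simeq-0.479,\nonumber
\end{align}
\emph{and therefore}
\begin{equation}\label{F2}
F_2-1\sim\frac{\langle Z_G^2\rangle}{[\zeta(2)\gamma_0^2\fm]^2},\qquad
Q_2-1\sim\frac{\langle Z_Q^2\rangle}{[\zeta(2)\gamma_0^2\fm]^2}.
\end{equation}

A dense medium thus drives the distribution away from the DLA. The ratio $(Q_2-1)/(F_2-1)$ tends to about $4.66$ rather than $9/4$. The gluon distribution becomes narrow without becoming Gaussian, and its skewness, positive in DLA, tends to about $-0.72$. The parameter that controls this regime is $\gamma_0^2(1+\fm)$, so it is out of reach of the expansions in \cite{PR}.

The entropy term $h$ is familiar from the limit law of Quicksort \cite{Rosler}. Equation \eqref{dense} is an analogue of that law for the splitting measure $dx/(x\xb)$, which also defines the critical beta-splitting tree \cite{AJ}.

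Result 2 also limits the growth of the dispersion reported in \cite{APQ}. The expression used there is $D_G^2=e^{2\gamma y}(F_2-1)+e^{\gamma y}$. At fixed $y$ it tends to $e^y$ for $\fm\to\infty$. At the value of $\fm$ where $1-\gamma=1/y$, it equals $[\langle Z_G^2\rangle+o(1)]\,e^{2y-2}/y^2$ for large $y$, which is much larger. So for every large $y$ this expression is not monotonic in $\fm$. The same argument applies to quarks.

\subsection{High orders and the tail: $k\to\infty$}\label{s4}

We return to arbitrary fixed $\alpha_s$ and $\fm\ge0$. Following \cite{Dok}, we remove a Gamma function from the moments:
\[
b_k=\frac{\gamma_0^2}{2\gamma}R^k\,\Gamma(k\gamma)\,c_{G,k},\qquad q_k=R^k\,\Gamma(k\gamma+1)\,c_{Q,k}.
\]
The constant $R>0$ will be chosen in step (i). We also define
\[
w(x)=N-2x\xb+(x\xb)^2,\quad \tilde w(x)=2\rho\Big(N-x+\frac{x^2}2\Big),\quad
\kappa=\int_0^1w\,dx=N-\frac3{10}.
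\]
Note that $N-7/16\le w\le N$ and $\rho\le\tilde w\le2\rho N$.

Move the off-diagonal part of $M$ to the right side of \eqref{rec}. Every integral on that side is then a Beta function times the average of a positive polynomial over a Beta distribution. This distribution has mean $j/k+O(1/k)$ and variance $O(1/k)$. Since $M_{AA}(k\gamma)=O(\ln k)$, we obtain
\begin{align}
(1+o(1))\,k\,b_k&=\sum_{j=1}^{k-1}w(j/k)\,b_jb_{k-j}+\pi_k\qquad(k\ge2),\label{b}\\
(1+o(1))\,k\,q_k&=\sum_{j=1}^{k}\tilde w(j/k)\,b_jq_{k-j}\qquad(k\ge1).\label{q}
\end{align}
The factors $1+o(1)$ are positive for all $k$. The term $\pi_k$ comes from $G\to QQ$ and lies between two positive multiples of $k^{-2}\sum_{j=0}^kq_jq_{k-j}$.

The constant sequence $b_k=1/\kappa$ solves \eqref{b} to leading order if $\pi_k$ is negligible. Steps (i)--(iv) prove that the actual solution converges to it. Step (v) then solves \eqref{q}.

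\paragraph{(i) Exponential rate.}
For large $k$, the terms containing $b_k$ or $q_k$ on the right of \eqref{b} and \eqref{q} have small coefficients and can be moved to the left. Hence $t_k=b_k+q_k$ obeys
\begin{equation}\label{t}
t_k\le\frac{C_0}k\sum_{j=1}^{k-1}t_jt_{k-j}\qquad(k\ge2).
\end{equation}
By \eqref{maj} it grows at most exponentially, and so does $c_k$.

Next, \eqref{b} gives $b_{j+l}\ge b_jb_l/[C_0(j+l)]$. We use the following theorem \cite{Hammersley}: if $a_{j+l}\ge a_j+a_l-\varphi(j+l)$, with $\varphi$ nondecreasing and $\sum\varphi(k)/k^2<\infty$, then $a_k/k$ has a limit in $(-\infty,\infty]$. So $b_k^{1/k}$ has a finite positive limit, and we choose $R$ to make it 1. Since $q_k\ge b_k/(C_0k)$ and $b_k\ge q_k/(C_0k^3)$,
\begin{equation}\label{root}
b_k^{1/k}\to1,\qquad q_k^{1/k}\to1 .
\end{equation}

\paragraph{(ii) Size of the sums.}
For $s>0$ let
\[
L(s)=\sum_{k\ge1}b_ke^{-sk},\quad U(s)=\sum_{k\ge0}q_ke^{-sk},\quad \Pi(s)=\sum_{k\ge2}\pi_ke^{-sk}.
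\]
Asymptotic estimates in $s$ refer to $s\to0$.

We first show that $L(0^+)=\infty$. Otherwise the bound $-U'\le C_0LU$, which follows from \eqref{q}, would make $T=\sum_{k\ge1}t_k$ finite. Choose $k_0\ge C_0(T+2)^2$, and then $\delta>0$ with $\sum_{1\le k\le k_0}t_ke^{\delta k}\le T+1$. By \eqref{t}, the sums $T_n=\sum_{1\le k\le n}t_ke^{\delta k}$ satisfy $T_n\le T+1+C_0T_{n-1}^2/k_0$. They therefore stay below $T+2$, which contradicts \eqref{root}.

Equations \eqref{b} and \eqref{q} now give
\begin{equation}\label{ineq}
-L'\ge\big(N-\tfrac7{16}-o(1)\big)L^2,\qquad -U'\le(2\rho N+o(1))\,LU .
\end{equation}
The first inequality implies $sL\le(N-7/16)^{-1}+o(1)$. Since $2\rho N/(N-7/16)\le128/81<8/5$, the second then implies $U=O(s^{-8/5})$. Hence
\[
\Pi\le C_0\int_s^\infty t\,(U^2-1)\,dt=O(s^{-6/5}),\qquad \Pi'=O(s^{-11/5}).
\]

We also need a lower bound on $sL$. For small $s$ we have $-L'\le C_0(L^2+\Pi)$. Thus, for each small $\delta>0$, $(sL)'>0$ at all sufficiently small $s$ where $sL=\delta$. So $\liminf sL=0$ would force $sL\to0$. In that case $U=O(s^{-1/2})$, $\Pi$ is bounded and $-L'\le C_0L^2$. With $L(0^+)=\infty$ this gives $sL\ge1/C_0$, a contradiction.

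It follows that $L$, $-L'$ and $L''$ are of exact order $s^{-1}$, $s^{-2}$ and $s^{-3}$. The upper bounds follow from the one on $L(s/2)$, and the lower bounds from \eqref{ineq} and $L''\ge L'^2/L$. Summing \eqref{b} with weights $e^{-sk}$ and $ke^{-sk}$ now gives
\begin{align}
-L'&=NL^2-2\int_s^\infty(t-s)L'^2dt+\frac16\int_s^\infty(t-s)^3L''^2dt+o(s^{-2}),\label{L1}\\
L''&=-2NLL'-2\int_s^\infty L'^2dt+\frac12\int_s^\infty(t-s)^2L''^2dt+o(s^{-3}).\label{L2}
\end{align}

\paragraph{(iii) Convergence in the mean.}
Use $\xi=1/L$ as the variable, and put
\[
\omega=\frac{d\xi}{ds}=-\frac{L'}{L^2},\qquad \Omega=-\frac{L''}{2LL'} .
\]
By \eqref{b}, $\Omega$ is a weighted average of $w$ up to $o(1)$. Its lower and upper limits $\Omega_\mp$ thus lie in $[N-7/16,N]$. In particular $\Omega_-\ge9/16$, and $\tau=\Omega_+/\Omega_-\le16/9$.

We have $-L'=\omega/\xi^2$ and $L''=2\omega\Omega/\xi^3$, so $d(\omega/\xi^2)/d\xi=-2\Omega/\xi^3$. Integrating from $\xi$ to infinity gives
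\begin{align*}
\omega(\xi)&=\int_0^12u\,\Omega(\xi/u)\,du,\\
\bar\omega(\xi)\equiv3\xi^3\int_s^\infty L'^2dt&=\int_0^13u^2\omega(\xi/u)\,du=\int_0^16u(1-u)\,\Omega(\xi/u)\,du .
\end{align*}
The region where $\xi/u$ exceeds a fixed value contributes $O(\xi^2)$. So the limit points of $\omega$ lie in $[\Omega_-,\Omega_+]$. The two weights $2u$ and $6u(1-u)$ have unit integral, and the positive part of their difference has integral $8/27$. Therefore
\[
|\bar\omega/\omega-1|\le\tfrac8{27}(\tau-1)+o(1).
\]

Dividing \eqref{L2} by $-2LL'=2\omega/\xi^3$, we find
\begin{equation}\label{Omega}
\Omega=N-\frac{\bar\omega}{3\omega}
+\frac{\xi^3}{\omega(\xi)}\int_\xi^\infty(t-s)^2\,\frac{\omega(\xi')\,\Omega(\xi')^2}{\xi'^6}\,d\xi'+o(1),
\end{equation}
where $t-s=\int_\xi^{\xi'}d\xi''/\omega(\xi'')$. Since $\xi^3\int_\xi^\infty(\xi'-\xi)^2\xi'^{-6}d\xi'=1/30$, the third term has its limit points between $\tau^{-3}/30$ and $\tau^3/30$. Taking upper and lower limits in \eqref{Omega},
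\begin{equation}
\frac9{16}(\tau-1)\le\Omega_+-\Omega_-\le\frac{16}{81}(\tau-1)+\frac{\tau^3-\tau^{-3}}{30}
\le\Big(\frac{16}{81}+\frac7{30}\Big)(\tau-1).
\end{equation}
The last step uses $\sum_{m=-3}^2\tau^m<7$ for $1\le\tau\le16/9$, which by convexity need only be checked at the endpoints.

As $16/81+7/30<9/16$, we must have $\tau=1$. Then \eqref{Omega} gives $\Omega\to N-1/3+1/30=\kappa$, so $\omega\to\kappa$ and $L\sim1/(\kappa s)$. Since $b_k\ge0$, Karamata's Tauberian theorem \cite{Feller} gives
\begin{equation}\label{ces}
\sum_{k\le n}\eta_k=o(n),\qquad \eta_k\equiv b_k-1/\kappa .
\end{equation}
Moreover $2\rho N/\kappa\le80/63<4/3$, so \eqref{ineq} improves to $U=O(s^{-4/3})$. Hence $\pi_k/k\le C_0k^{-3}U(1/k)^2\to0$.

\paragraph{(iv) Absence of oscillations.}
We next show that
\begin{equation}\label{four}
\sup_{|\theta|\le\pi}\Big|\sum_k\eta_ke^{(\ii\theta-s)k}\Big|=o(1/s).
\end{equation}
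There are three ranges of $\theta$.

\emph{Small $\theta$.} For $|\theta|\le Ts$ with any fixed $T$, the estimate follows from \eqref{ces} by summation by parts. With an extra factor $k^m$ in the sum, the same argument gives $o(s^{-1-m})$.

\emph{Large $\theta$.} The sequence $\ln\langle W_G^k\rangle$ is convex. By \eqref{root} it equals $(1-\gamma)k\ln k+\alpha k+o(k)$ for some constant $\alpha$. Its increment at $k$ lies between the slopes of the chords over $[(1-\delta)k,k]$ and $[k,(1+\delta)k]$. Letting $\delta\to0$ shows that the increment is $(1-\gamma)(\ln k+1)+\alpha+o(1)$. So $b_{k+1}/b_k$ converges, and by \eqref{root} the limit is 1. Hence $(1-e^{\ii\theta-s})L(s-\ii\theta)=o(1/s)$ uniformly in $\theta$. This proves \eqref{four} for $|\theta|\ge\theta_0$, with any fixed $\theta_0>0$.

\emph{Intermediate $\theta$.} Multiplying \eqref{b} by $e^{\ii k\theta}$ before summing shows that \eqref{L1} and \eqref{L2} also hold for $L(s-\ii\theta)$, with errors uniform in $\theta$. The function $X_\theta(s)=\sum_{m=0}^2s^{m+1}|L^{(m)}(s-\ii\theta)|$ is bounded. These two equations, with $|L(s-\ii\theta)|\le\int_s^\infty|L'(t-\ii\theta)|\,dt$, give
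\begin{equation}\label{X}
X_\theta(s)\le C_0X_\theta(s)^2+C_0\,s\int_s^\infty X_\theta(t)^2\frac{dt}{t^2}+o(1).
\end{equation}
Fix $\delta<1/(8C_0)$, and $T_1>1$ with $C_0\sup X^2/T_1<\delta/4$. If $s_0$ is small, $s\le s_0$ and $X_\theta\le\delta$ on $[s,T_1s_0]$, then \eqref{X} gives $X_\theta(s)\le3\delta/4$. By continuity, a bound $X_\theta\le\delta$ on the window $[s_0,T_1s_0]$ therefore extends to all smaller $s$.

Take $s_0=|\theta|/(TT_1)$. On this window the estimate for small $\theta$ lets us replace $b_k$ by $1/\kappa$, so $X_\theta=O(1/T)+o(1)$ as $\theta\to0$. Choosing $T$ large and then $\theta_0$ small, we obtain $X_\theta(s)\le\delta$ whenever $Ts\le|\theta|\le\theta_0$. In this range the sum in \eqref{four} is at most $[\delta+O(1/T)]/s$ in modulus. Since $\delta$ and $1/T$ can be arbitrarily small, \eqref{four} follows. By Cauchy's estimates, the same sum with an extra factor $k^m$ is $o(s^{-1-m})$, uniformly in $\theta$.

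Now insert $b_j=1/\kappa+\eta_j$ in \eqref{b}. The terms linear in $\eta$ are negligible by \eqref{ces}, so
\[
|\eta_k|\le C_0|Y_k|+o(1),\qquad Y_k=\frac1k\sum_{j=1}^{k-1}w(j/k)\,\eta_j\eta_{k-j}.
\]
Here $Y_k$ is a linear combination, for $m=0,1,2$, of $k^{-1-2m}$ times the convolution of the sequence $j^m\eta_j$ with itself. For $k\le n$, multiply both factors of the convolution by $e^{-j/n}$ and truncate one of them at $n$. This changes the convolution only by the factor $e^{-k/n}\ge1/e$.

Let $V(n)=\sum_{k\le n}\eta_k^2$. The truncated factor has squared $\ell^2$ norm at most $n^{2m}V(n)$. The Fourier series of the other is $o(n^{1+m})$ uniformly. Parseval's identity thus gives $\sum_{n/2<k\le n}Y_k^2\le o(1)V(n)$. Hence $V(n)\le(1+o(1))V(n/2)+o(n)$, which implies $V(n)=o(n)$. Finally $|Y_k|\le NV(k)/k\to0$ by the Cauchy--Schwarz inequality, and so
\begin{equation}\label{blim}
b_k\to1/\kappa .
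\end{equation}

\paragraph{(v) Quark jets.}
For $a>0$ define
\[
I(a)=\frac1\kappa\int_0^1\tilde w(x)\,\xb^{\,a-1}dx=\frac{2\rho}{\kappa a}\Big(N-\frac1{a+2}\Big).
\]
This function decreases strictly from $\infty$ to 0, and $I(1)<1$. Let $p\in(0,1)$ be the solution of $I(p)=1$.

Replace $q_k$ by $(k+1)^{a-1}$ on the right of \eqref{q}. By \eqref{blim}, the result is $[I(a)+o(1)]\,k\,(k+1)^{a-1}$. If $a>p$, then $I(a)<1$, and induction gives $q_k\le C_a(k+1)^{a-1}$, with $C_a$ chosen to cover the initial values of $k$. If $0<a<p$, the same argument gives the opposite bound with a positive constant. Thus $q_k=k^{p-1+o(1)}$.

\medskip
To pass from moments to tails we use the following theorem \cite{Kasahara}. If $W\ge0$, $\sigma>0$ and $k^{-1}\ln[\langle W^k\rangle/k!^{\,\sigma}]\to-\chi$, then $\nu^{-1/\sigma}\ln P(W>\nu)\to-\sigma e^{\chi/\sigma}$. By \eqref{root} it applies to both $W_G$ and $W_Q$, with $\sigma=1-\gamma$ and $e^\chi=R\gamma^\gamma$.

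\medskip\noindent\textbf{Result 3.} \emph{For every $\alpha_s>0$ and $\fm\ge0$ there is a constant $R>0$ such that, for $k\to\infty$,}
\begin{equation}\label{mom}
\langle W_G^k\rangle\sim\frac{2\gamma}{\gamma_0^2\,(\fm+7/10)}\;\frac{k!}{R^k\,\Gamma(k\gamma)},\qquad
\frac{\langle W_Q^k\rangle}{\langle W_G^k\rangle}=k^{\,p-2+o(1)},
\end{equation}
\emph{where $p$ is the positive root of}
\begin{equation}\label{p}
\frac{8}{9p}\Big(1+\fm-\frac1{p+2}\Big)=\fm+\frac7{10}.
\end{equation}
\emph{For both $A=G$ and $A=Q$, and for $\nu\to\infty$,}
\begin{equation}\label{tail}
\ln P(W_A>\nu)\sim-(\mathcal D\nu)^{1/(1-\gamma)},\qquad \mathcal D=R\,\gamma^\gamma(1-\gamma)^{1-\gamma}.
\end{equation}

In vacuum, \eqref{p} reads $63p^2+46p-80=0$, so that $2-p=(149-\sqrt{5569})/63\simeq1.18$. For $\fm\to\infty$, $2-p\to2-2C_F/N_c=10/9$. This is the power obtained in DLA, where recoil and the regular parts of the kernels are neglected.

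For gluons, Result 3 proves the functional form of the MDLA \cite{Dok,DW1}. It corrects the MDLA prefactor of the moments, $2/\gamma$, by the factor $\gamma^2/(\kappa\gamma_0^2)$. The constant $R$ is fixed by the recursion \eqref{rec}, and replaces the MDLA estimate $2.552/\Gamma(1+\gamma)$.

For quarks the difference is qualitative. The power relation used in \cite{DW1,DW2} multiplies the right side of \eqref{tail} by $r^{\gamma/(1-\gamma)}>1$, and makes the ratio in \eqref{mom} exponentially small in $k$. The full equations give equal slopes and a power law. The reason is that a quark can hand most of its energy to a gluon, at a cost that is only a power of $k$. A bias of high-multiplicity jets toward hard gluon emission was discussed in \cite{DW1}. Equations \eqref{mom}--\eqref{tail} give its exact asymptotic effect at fixed coupling.

\section{Conclusions}

Exact results on parton cascades provide a check on approximate resummations and on simulations. We have analyzed the coupled quark and gluon MLLA equations with the medium factor $1+\fm$, starting from threshold and keeping the full kernels and recoil.

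The exponential ansatz and KNO scaling both follow from the equations. In a dense medium the two cases of \cite{APQ} have different limits. At fixed $\gamma$ the relative dispersion saturates, as given by \eqref{F2gamma}. At fixed $\alpha_s$ it vanishes as $1/\fm$, and the rescaled fluctuations follow the universal law \eqref{dense}. For all $\fm$, quark and gluon jets have the same Polyakov tail when multiplicities are measured in the same unit, and their high moments differ by the power of $k$ fixed by \eqref{p}.

These results hold for a coupling that does not run, with $y\to\infty$ taken first. The tail probability is obtained to logarithmic accuracy, and we have no closed form for $R$. Natural next steps are to include the running of $\alpha_s$, and to find at which multiplicities the common slope sets in for jets of finite energy.

\end{document}
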